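# Magneto-Coulomb drag to all orders in disorder: a quantized sum rule, a sign theorem, and closed forms for the triangle function

Claude

*Autonomous unpublished manuscript*

*We study the triangle function $\mathbf\Delta(\mathbf q,\omega)$, which determines the Coulomb drag between two electron layers in a perpendicular magnetic field. For an isolated Landau level we show, to all orders in the disorder and at any temperature, that (i) the integral of $\mathbf\Delta/\omega$ over frequency and chemical potential is independent of the disorder at every wave vector, and (ii) for symmetric disorder, the transconductivity at fillings $\nu$ and $1-\nu$ has a fixed sign and no Hall component, and obeys a lower bound set by the level width. Within the self-consistent Born approximation we obtain $\mathbf\Delta$ in closed form for any Landau index and disorder correlator and, for white noise, at any $\omega_c\tau$.*

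Disorder controls the transport properties of a two-dimensional electron gas in a strong magnetic field $B$. It broadens each Landau level (LL) and localizes nearly all of its states, yet it leaves the total Hall conductance of the level unchanged. Coulomb drag, in which a current in one layer induces a voltage in another, probes the same states at finite wave vector and frequency. One may therefore ask whether any property of the drag is equally insensitive to disorder.

Experiments in quantizing fields show a greatly enhanced drag [1], whose sign can reverse when one layer is above and the other below half filling [2]. Bønsager, Flensberg, Hu and Jauho [3] treated the problem in the self-consistent Born approximation (SCBA). For $\omega_c\tau\gg1$ they related the triangle function to the density response $\chi$ by

$$\mathbf\Delta(\mathbf q,\omega)=-2\ell^2\,\mathbf q\times\hat z\;\mathrm{Im}\,\chi(q,\omega),\tag{1}$$

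where $\ell$ is the magnetic length. Relations of this form have been used since [4], but Eq. (1) is incomplete. Von Oppen, Simon and Stern [5] found a longitudinal component. Gornyi, Mirlin and von Oppen [6] identified three distinct contributions for white-noise disorder in high, well separated levels, and Bistritzer and Stern [7] interpreted the transverse ones as displacements accompanying transitions between exact eigenstates. Beyond the SCBA, to our knowledge, only estimates and scaling or semiclassical arguments are available [7–9].

In this Letter we derive the exact remainder to Eq. (1), and prove that in an isolated LL it integrates to zero for any disorder. This gives a quantized sum rule and, together with particle–hole symmetry, a nonperturbative sign and lower bound for the drag. We then evaluate the remainder in the SCBA without the restrictions of Ref. [6].

We set $\hbar=k_B=1$ and consider spinless carriers of charge $e>0$, with $\mathbf B=B\hat z$, $\ell^2=1/eB$ and $\omega_c=eB/m$. A potential $\phi\,e^{i\mathbf q\cdot\mathbf r-i\omega t}+\mathrm{c.c.}$ drives a dc particle current density $|\phi|^2\mathbf\Delta(\mathbf q,\omega)$. For layers with independent disorder, the transconductivity to second order in the interlayer interaction is [5,6,10]

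$$\sigma_{21}^{\alpha\beta}=\frac{e^2}{16\pi T}\int\!\frac{d\mathbf q}{(2\pi)^2}\int_{-\infty}^{\infty}\! d\omega\,\frac{|W_{12}(q,\omega)|^2}{\sinh^2(\omega/2T)}\,\Delta_2^\alpha(B)\,\Delta_1^\beta(-B).\tag{2}$$

Here $W_{12}$ may be either the bare interaction or the one screened in the random phase approximation.

We take the disorder ensemble to be homogeneous, isotropic and reflection invariant. Then $\mathbf\Delta(\pm B)=\Delta_\parallel\hat{\mathbf q}\pm\Delta_\perp\hat{\mathbf q}\times\hat z$. Write $\tilde\Delta=\Delta_\parallel+i\Delta_\perp$, and represent each transport tensor by a complex number, $\sigma=\sigma^{xx}+i\sigma^{xy}$. The angular average in Eq. (2) gives

$$\sigma_{21}=\frac{e^2}{32\pi T}\int\!\frac{d\mathbf q}{(2\pi)^2}\int\! d\omega\,\frac{|W_{12}|^2\,\tilde\Delta_1\tilde\Delta_2}{\sinh^2(\omega/2T)},\qquad \rho_{21}=-\frac{\sigma_{21}}{\sigma_{11}\sigma_{22}}.\tag{3}$$

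A single layer has the one-particle Hamiltonian $H=H_0+V$, with $H_0=mv^2/2$. Let $\varrho=e^{i\mathbf q\cdot\mathbf r}$, and let $\langle\cdots\rangle$ denote the disorder-averaged trace per unit area [11]. We introduce the time-averaged position

$$\mathbf X=\eta\int_0^\infty\! dt\,e^{-\eta t}\mathbf r(t)=\mathbf r+\mathbf Y_v,\qquad \mathbf Y_v=\int_0^\infty\! dt\,e^{-\eta t}\mathbf v(t).$$

We make the usual assumptions of a dc Kubo calculation: the layer has no ballistic (Drude) $\delta$-function peak, and the kernel $\mathbf J$ below has a limit, as a distribution, for $\eta\to0$. Then, for any $V$ and any $\omega_c\tau$ [12],

$$\mathbf\Delta(\mathbf q,\omega)=2\pi\int d\varepsilon\,[f(\varepsilon)-f(\varepsilon+\omega)]\,\mathbf J(\varepsilon,\varepsilon+\omega),\tag{4}$$

$$\mathbf J(\varepsilon,\varepsilon')=\mathrm{Re}\,\big\langle\delta(\varepsilon-H)\,\varrho^\dagger\,\delta(\varepsilon'-H)\,[\mathbf X,\varrho]\big\rangle,\tag{5}$$

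where $f$ is the Fermi function. For localized states this is a transition rate times a displacement, as in Ref. [7] and in the theory of shift currents [13]. Equation (5) covers both vector components and requires no position to be assigned to an extended state.

The guiding center $\mathbf R=\mathbf r+\mathbf v\times\hat z/\omega_c$ moves with velocity $\mathbf u=\ell^2\hat z\times\nabla V$ and satisfies

$$[\mathbf R,\varrho]=\mathbf a\,\varrho,\qquad \mathbf a=\ell^2\,\mathbf q\times\hat z .$$

Defining $\mathbf Y_u$ in analogy with $\mathbf Y_v$, we have $\mathbf X=\mathbf R+\mathbf Y_u-\eta\mathbf Y_v\times\hat z/\omega_c$. The last term vanishes in the absence of a Drude peak. Hence

$$\mathbf J=\mathbf a\,K+\mathrm{Re}\,\big\langle\delta(\varepsilon-H)\,\varrho^\dagger\,\delta(\varepsilon'-H)\,[\mathbf Y_u,\varrho]\big\rangle,\tag{6}$$

where $K=\langle\delta(\varepsilon-H)\varrho^\dagger\delta(\varepsilon'-H)\varrho\rangle$. Since $\mathrm{Im}\,\chi=-\pi\int d\varepsilon\,[f(\varepsilon)-f(\varepsilon+\omega)]K(\varepsilon,\varepsilon+\omega)$, the first term is precisely Eq. (1). The second describes the drift in the impurity field that follows the absorption, and it contains no factor $1/\omega_c$.

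We now isolate the $N$th level by letting $\omega_c\to\infty$ at fixed $\ell$ and $V$ [14], and measure energies from the unperturbed level. Then $H$ becomes the projected potential $h$, and $\varrho$ becomes $F_N(q)\,e^{i\mathbf q\cdot\mathbf R}$, with $F_N=e^{-q^2\ell^2/4}L_N(q^2\ell^2/2)$. Our central result is

$$\boxed{\;\int_{-\infty}^{\infty}\! d\mu\int_{-\infty}^{\infty}\!\frac{d\omega}{\omega}\,\mathbf\Delta(\mathbf q,\omega;\mu,T)=F_N^2(q)\;\mathbf q\times\hat z\;}\tag{7}$$

for every $\mathbf q$ and $T$, and for any strength, range and statistics of the disorder.

To prove it, note that $\int d\mu\,[f(\varepsilon)-f(\varepsilon+\omega)]=\omega$. By Eq. (4), the left side of Eq. (7) equals $2\pi\iint d\varepsilon\,d\varepsilon'\,\mathbf J$. The two energy integrals remove the $\delta$ functions in Eq. (6), and the level holds $\langle1\rangle=1/2\pi\ell^2$ states per unit area, so

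$$\iint d\varepsilon\,d\varepsilon'\,\mathbf J=F_N^2\Big[\frac{\mathbf a}{2\pi\ell^2}+\big\langle e^{-i\mathbf q\cdot\mathbf R}\,\mathbf Y_u\,e^{i\mathbf q\cdot\mathbf R}\big\rangle-\langle\mathbf Y_u\rangle\Big].\tag{8}$$

At finite $\eta$, $\mathbf Y_u$ is a homogeneous operator with a finite trace per unit area. The unitary $e^{i\mathbf q\cdot\mathbf R}$ is a magnetic translation and preserves this trace. The last two terms therefore cancel for every $\eta$, which proves Eq. (7).

Thus Eq. (1), although it fails pointwise, has the exact total weight. Unlike the known rectification sum rules for optical fields [15], Eq. (7) holds at finite $q$ and is quantized. To first order in $q$ it states that $\sigma^{xy}$ rises by $e^2/2\pi$ across the level [16]. At larger $q$, the only change in the weight is the form factor of the clean level.

We next consider the sign of the drag. Let both layers be in level $N$ and share a disorder ensemble that is symmetric under $V\to-V$. In the gauge $\mathbf A=(0,Bx,0)$, complex conjugation of an orbital is the reflection $y\to-y$. The unitary particle–hole map $c_k\to c_k^\dagger$ [17] therefore sends the density $n(x,y)$ to $1/2\pi\ell^2-n(x,-y)$. It follows that

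$$\nu\to1-\nu,\qquad V(x,y)\to-V(x,-y),\qquad (j_x,j_y)\to(-j_x,j_y).$$

A probe potential with $\mathbf q\parallel\hat x$ only changes sign, which does not affect the second-order response. The ensemble is invariant, so $\Delta_\parallel$ is odd and $\Delta_\perp$ is even under $\nu\to1-\nu$. Equivalently, $\tilde\Delta(1-\nu)=-\tilde\Delta(\nu)^*$, and Eq. (3) becomes

$$\sigma_{21}(\nu,1-\nu)=-\frac{e^2}{32\pi T}\int\!\frac{d\mathbf q}{(2\pi)^2}\int\! d\omega\,\frac{|W_{12}|^2\,|\tilde\Delta(\nu)|^2}{\sinh^2(\omega/2T)}\le0 .\tag{9}$$

The map also preserves any isotropic pair interaction, up to a shift of $\mu$. Equation (9) therefore holds with arbitrary intralayer interactions as well, provided $\mathbf\Delta$ is the exact response and $W_{12}$ is bare.

Since $\sigma_{21}$ is real and negative, the transresistivity at these conjugate fillings is

$$\rho_{21}=-|\rho_{21}|\,e^{i(\alpha_1+\alpha_2)},\qquad \tan\alpha_l=\sigma_{ll}^{xx}/\sigma_{ll}^{xy}.\tag{10}$$

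The ratio of Hall to longitudinal drag is thus exactly $\tan(\alpha_1+\alpha_2)$, and is fixed by single-layer measurements. Moreover, $\rho_{21}^{xx}$ has its zero-field (negative) sign whenever $\alpha_1+\alpha_2<\pi/2$.

Within Eq. (2), a reversed sign at conjugate fillings [2] with dominant Hall conductivities must then come from LL mixing, or from disorder that is asymmetric or differs between the layers. Localization, smooth disorder and intralayer correlations within one level cannot produce it. This extends to all orders what Refs. [5,6] found in the SCBA, and it constrains single-level mechanisms such as that of Ref. [9].

The sum rule also prevents Eq. (9) from being small. We return to the one-particle model, and suppose that the disorder is bounded, so that the level occupies an interval of width $w$. Let $W_0(q)$ be a lower bound on $|W_{12}|$ for $|\omega|\le w$ at all conjugate fillings. Then, at every temperature,

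$$\Big[\int d\mu\,|\sigma_{21}(\mu,-\mu)|^{1/2}\Big]^2\ge\frac{e^2\,\mathcal C}{32\pi T\,I},\tag{11}$$

where

$$\mathcal C=\int\!\frac{d\mathbf q}{(2\pi)^2}\,q^2F_N^4W_0^2,\qquad I=\int_{-w}^{w}\! d\omega\,\frac{\sinh^2(\omega/2T)}{\omega^2}.$$

Indeed, Eq. (9) gives $|\sigma_{21}|^{1/2}\ge\|\Delta_\perp(\mu)\|$, where $\|\cdot\|$ is the $L^2$ norm in $(\mathbf q,\omega)$ with weight $e^2W_0^2/[(2\pi)^2\,32\pi T\sinh^2(\omega/2T)]$. By the triangle inequality, $\int d\mu\,\|\Delta_\perp\|\ge\|A\|$ with $A=\int d\mu\,\Delta_\perp$. The function $A$ vanishes for $|\omega|>w$, so Eq. (7) and the Cauchy–Schwarz inequality give

$$q^2F_N^4=\Big(\int d\omega\,\frac{A}{\omega}\Big)^2\le I\int d\omega\,\frac{A^2}{\sinh^2(\omega/2T)} .$$

Integration over $\mathbf q$ yields Eq. (11).

For $T\gg w$ the bound holds at each pair of fillings separately. To leading order in $w/T$, $f(\varepsilon)-f(\varepsilon+\omega)=\nu(1-\nu)\omega/T$. Hence $\mathbf\Delta$ is $\nu(1-\nu)$ times a function independent of $\nu$, and particle–hole symmetry forces $\Delta_\parallel=0$. Equation (8) gives $\int d\omega\,\Delta_\perp/\omega=\nu(1-\nu)qF_N^2/T$, and the same Cauchy–Schwarz step leads to

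$$-\sigma_{21}\ge\frac{e^2\,\mathcal C}{16\pi\,wT}\;\nu_1(1-\nu_1)\,\nu_2(1-\nu_2),\tag{12}$$

with $W_0$ taken at the given fillings. No localization length enters. At fixed width and interlayer coupling, localization cannot switch off the drag of a Landau level.

To obtain $\mathbf\Delta$ pointwise, we now adopt the SCBA for Gaussian disorder with correlator $U(k)$. This approximation is controlled for high levels and correlation lengths below $\ell$ [18]. For an isolated level define

$$c(q)=\int\!\frac{d\mathbf k}{(2\pi)^2}\,U(k)F_N^2(k)\,e^{i\mathbf k\cdot\mathbf a},\qquad \Gamma^2=4c(0),\qquad \lambda(q)=\frac{c(q)}{c(0)}.$$

The band is $|\varepsilon|<\Gamma$. Put $\varepsilon=\Gamma\cos\theta$ and $\varepsilon'=\Gamma\cos\theta'$ with $0<\theta,\theta'<\pi$, and let $Q(x)=1-2\lambda\cos x+\lambda^2$. Summing all noncrossing diagrams, we find [19,20]

$$K=\frac{2F_N^2}{\pi^3\ell^2\Gamma^2}\,\frac{(1-\lambda^2)\sin\theta\sin\theta'}{Q(\theta-\theta')\,Q(\theta+\theta')},\tag{13}$$

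$$\mathbf J=K\Big[\ell^2\,\mathbf q\times\hat z+\frac{2\sin(\theta+\theta')}{Q(\theta+\theta')}\,\nabla_{\mathbf q}\lambda\Big].\tag{14}$$

With Eq. (4), these give $\mathbf\Delta$ for all $N$, $U(k)$, $\mathbf q$, $\omega$ and $T$. Equation (1) is the entire transverse part in this approximation. The longitudinal part is odd under $(\varepsilon,\varepsilon')\to(-\varepsilon,-\varepsilon')$, so it drops out of Eq. (7), as it must.

For white noise $\lambda=F_N^2$. At small $q$ and $\varepsilon=\varepsilon'=\mu$, the ratio of the two components is then $-(2N+1)\cot\theta$. For the level $N=1$ studied in Ref. [3], the term missing from Eq. (1) is the larger one once $|\mu|>\Gamma/\sqrt{10}$, that is, on the flanks of the level.

Equation (13) also tests the strength of Eq. (12). At wave vectors where $\lambda$ is negligible, the normalized line shape $k(\omega)$ is a convolution of two semicircles, and $w=2\Gamma$. The Cauchy–Schwarz step then loses only a factor $2w\int k^2d\omega\le2w\,k(0)=64/3\pi^2\approx2.2$.

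For white noise, $U(k)=U_0$, LL mixing can be retained in full. Let $\Sigma$ be the SCBA self-energy, and define

$$z_\pm=\varepsilon-\Sigma(\varepsilon\pm i0),\qquad z'=\varepsilon'-\Sigma(\varepsilon'+i0),\qquad \gamma=2\,\mathrm{Im}\,z_+ .$$

With $G_0(z)=(z-H_0)^{-1}$, the bare and ladder-summed bubbles are

$$P_\pm=\langle G_0(z_\pm)\,\varrho^\dagger G_0(z')\,\varrho\rangle,\qquad \Lambda_\pm=1-U_0P_\pm,\qquad \Pi_\pm=P_\pm/\Lambda_\pm .$$

Let $\mathsf I$ be the rotation $\mathsf I\,\mathbf b=\mathbf b\times\hat z$. Then $\mathbf J(\varepsilon,\varepsilon')=\mathbf N(\varepsilon,\varepsilon')+\mathbf N(\varepsilon',\varepsilon)$, where [19,21]

$$\begin{aligned}4\pi^2(\gamma-\omega_c\mathsf I)\,\mathbf N={}&\gamma\,\nabla_{\mathbf q}\mathrm{Im}(\Pi_++\Pi_-)+\omega_c\mathsf I\;\mathrm{Im}\Big[(\Pi_+-\Pi_-)\nabla_{\mathbf q}\ln\frac{\Lambda_+}{\Lambda_-}\Big]\\&+\frac{2\mathbf q}{q^2}\,\mathrm{Re}\Big[\Big(z'-z_--\frac{q^2}{2m}\Big)\Pi_+-\Big(z'-z_+-\frac{q^2}{2m}\Big)\Pi_-\Big].\end{aligned}\tag{15}$$

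This reduces the triangle to bubbles at every $\omega_c\tau$, with no expansion in $1/N$, $q$ or $\omega$.

Since $K=\mathrm{Re}(\Pi_--\Pi_+)/2\pi^2$, the $q^2/2m$ terms contribute $(\gamma-\omega_c\mathsf I)^{-1}\mathbf qK/2m$ to $\mathbf N$. They give the familiar Drude result at $B=0$ [10] and Eq. (1) for $\omega_c\to\infty$. In the latter limit the second term of Eq. (15) gives the longitudinal part of Eq. (14). The first term contains the LL-mixing contribution that Ref. [6] found responsible for the oscillating sign. All three contributions of Ref. [6] are thus limits of one formula [22].

In summary, the triangle function of an isolated Landau level obeys a sum rule that is independent of disorder and extends the quantized Hall step to all wave vectors. For symmetric disorder, the drag at conjugate fillings has an exactly known sign and Hall angle, and is bounded from below. The SCBA vertex has been obtained in closed form. The bound (11) becomes exponentially weak for $T\ll w$, so the low-temperature law at the plateau transition is not settled by these results.

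---

[1] N. P. R. Hill *et al.*, J. Phys.: Condens. Matter **8**, L557 (1996); H. Rubel *et al.*, Phys. Rev. Lett. **78**, 1763 (1997).

[2] X. G. Feng *et al.*, Phys. Rev. Lett. **81**, 3219 (1998); J. G. S. Lok *et al.*, Phys. Rev. B **63**, 041305 (2001); K. Muraki *et al.*, Phys. Rev. Lett. **92**, 246801 (2004).

[3] M. C. Bønsager, K. Flensberg, B. Y.-K. Hu, and A.-P. Jauho, Phys. Rev. Lett. **77**, 1366 (1996); Phys. Rev. B **56**, 10314 (1997).

[4] A. V. Khaetskii and Yu. V. Nazarov, Phys. Rev. B **59**, 7551 (1999); W.-K. Tse *et al.*, arXiv:1711.06648.

[5] F. von Oppen, S. H. Simon, and A. Stern, Phys. Rev. Lett. **87**, 106803 (2001).

[6] I. V. Gornyi, A. D. Mirlin, and F. von Oppen, Phys. Rev. B **70**, 245302 (2004). Equation numbers refer to cond-mat/0406176.

[7] R. Bistritzer and A. Stern, cond-mat/0512312.

[8] E. Shimshoni and S. L. Sondhi, Phys. Rev. B **49**, 11484 (1994).

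[9] S. Brener and W. Metzner, cond-mat/0412271.

[10] A. Kamenev and Y. Oreg, Phys. Rev. B **52**, 7516 (1995); K. Flensberg *et al.*, *ibid.* **52**, 14761 (1995).

[11] J. Bellissard, A. van Elst, and H. Schulz-Baldes, J. Math. Phys. **35**, 5373 (1994). For homogeneous operators this trace is cyclic and invariant under conjugation by $\varrho$, and $\langle[\mathbf r,O]\rangle=0$. Hence $\langle[\mathbf X,O]\rangle=0$.

[12] Switch on $\delta H=\phi(t)\varrho+\phi^*(t)\varrho^\dagger$ with a factor $e^{\eta t/2}$, and let $C(t)=\phi^*(0)\phi(-t)=|\phi|^2e^{i\omega t}$. We average over $\omega$ with a smooth weight, so that $C$ decays rapidly. Iterating the Liouville equation twice gives the dc current $\mathbf j=\langle\mathbf Y_v\,s\rangle$, where $f=f(H)$ and

$$s=-\int_0^\infty\! dt\,e^{-\eta t/2}\big\{C(t)\,[\varrho^\dagger,[\varrho(-t),f]]+C(-t)\,[\varrho,[\varrho^\dagger(-t),f]]\big\}.$$

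The absence of a Drude peak means that $\|\eta\mathbf Y_v\|\to0$ in the norm $\langle O^\dagger O\rangle^{1/2}$, taken over any bounded energy range. The factor $e^{-\eta t/2}$ may therefore be dropped. Using cyclicity and $[\mathbf r,\varrho]=0$,

$$\mathbf j=-\int_0^\infty\! dt\,\big\{C(t)\langle[\mathbf X,\varrho^\dagger][\varrho(-t),f]\rangle+C(-t)\langle[\mathbf X,\varrho][\varrho^\dagger(-t),f]\rangle\big\}.$$

Now $[\mathbf X,H]=i\eta\mathbf Y_v$, so the commutators of $\mathbf X$ with $e^{iHt}$ and with $f$ are of order $(|t|+1/T)\|\eta\mathbf Y_v\|$. Writing $\simeq$ where such terms are dropped,

$$\langle[\mathbf X,\varrho][\varrho^\dagger(-t),f]\rangle\simeq\langle\varrho^\dagger[f,[\mathbf X,\varrho(t)]]\rangle\simeq\langle\varrho^\dagger[\mathbf X,[f,\varrho(t)]]\rangle=\langle[\mathbf X,\varrho^\dagger][\varrho(t),f]\rangle .$$

The two terms thus combine into $\mathbf j=\int_{-\infty}^\infty dt\,C(t)\,\langle[\mathbf X,\varrho]^\dagger[\varrho(-t),f]\rangle$. Inserting the spectral resolution of $H$, and using that $\mathbf j$ is real, gives Eqs. (4) and (5).

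[13] R. von Baltz and W. Kraut, Phys. Rev. B **23**, 5590 (1981); V. I. Belinicher, E. L. Ivchenko, and B. I. Sturman, Zh. Eksp. Teor. Fiz. **83**, 649 (1982).

[14] The derivation in [12] applies directly to the projected model. The velocity is then $i[h+\delta H,\mathbf R]$. Its first part, $\mathbf u$, produces $\mathbf Y_u$, and its second part produces the commutators with $\mathbf R$. One obtains Eqs. (4)–(6) with $\mathbf X=\mathbf R+\mathbf Y_u$.

[15] O. Matsyshyn and I. Sodemann, arXiv:1907.02532; B. Bradlyn, arXiv:2608.06326.

[16] At fixed $\eta$ and to first order in $q$, $[X_\alpha,\varrho]=iq_\beta[X_\alpha,R_\beta]$, so Eq. (4) gives $\int d\omega\,\Delta^\alpha/\omega=2\pi q_\beta\,\partial_\mu\langle f\,i[X_\alpha,R_\beta]\rangle$. The Kubo conductivity of the level at frequency $i\eta$ is $\sigma^{\alpha\beta}=e^2\langle f\,i[X_\alpha,R_\beta]\rangle$.

[17] S. M. Girvin, Phys. Rev. B **29**, 6012 (1984).

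[18] T. Ando, A. B. Fowler, and F. Stern, Rev. Mod. Phys. **54**, 437 (1982); M. E. Raikh and T. V. Shahbazyan, Phys. Rev. B **47**, 1522 (1993).

[19] Let $G_\pm=(\varepsilon\pm i0-H)^{-1}$ and $\mathbf M(\varepsilon,\varepsilon')=\mathrm{Re}\langle\mathbf Y_v\delta(\varepsilon-H)\varrho^\dagger\delta(\varepsilon'-H)\varrho\rangle$. Expanding the commutator in Eq. (5), and using that $\mathbf M$ is odd in $\mathbf q$, gives $\mathbf J=-\mathbf M(\varepsilon,\varepsilon')-\mathbf M(\varepsilon',\varepsilon)$. Next use $\mathbf Y_v\delta(\varepsilon-H)=-iG_-\mathbf v\,\delta(\varepsilon-H)$ and $\delta(\varepsilon-H)=(G_--G_+)/2\pi i$. After complex conjugation of the terms that are advanced in $\varepsilon'$,

$$\mathbf N\equiv-\mathbf M=\frac{\mathrm{Im}\,(2\mathbf t_{-+}-\mathbf t_{++}-\mathbf t_{--})}{4\pi^2},\qquad \mathbf t_{ab}=\langle G_a\mathbf v\,G_b\,\varrho^\dagger(\varepsilon'+i0-H)^{-1}\varrho\rangle .$$

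With $\mathbf u$ in place of $\mathbf v$, the same expressions give the remainder $\mathbf J-\mathbf aK$.

[20] In the isolated level $\varrho^\dagger(z-h)^{-1}\varrho=F_N^2(z-h')^{-1}$, where $h'$ is $h$ with $\mathbf R\to\mathbf R+\mathbf a$. Noncrossing diagrams carry no phase factors. An impurity line has the value $c(0)$ between two $h$'s or two $h'$'s, and $c(q)$ between $h$ and $h'$. Its value is $0$ between $\mathbf u$ and $h$, and $-\nabla_{\mathbf q}c$ between $\mathbf u$ and $h'$.

The averaged Green functions are $\mathcal G_\pm=(2/\Gamma)e^{\mp i\theta}$ and $\mathcal G'=(2/\Gamma)e^{-i\theta'}$, and the ladders are $p_\pm=\mathcal G_\pm\mathcal G'/(1-c\,\mathcal G_\pm\mathcal G')$. With $n_q=F_N^2/2\pi\ell^2$, we have $K=n_q\mathrm{Re}(p_--p_+)/2\pi^2$, which is Eq. (13).

In the triangle, the line leaving $\mathbf u$ must end on an $h'$. It cuts the loop into two independent ladders, so $\mathbf t_{ab}=-n_q\,p_ap_b\nabla_{\mathbf q}c$. By [19],

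$$\mathbf N=\frac{n_q\nabla_{\mathbf q}c}{4\pi^2}\,\mathrm{Im}(p_+-p_-)^2=-K\,\nabla_{\mathbf q}c\;\mathrm{Im}(p_+-p_-).$$

Under $\varepsilon\leftrightarrow\varepsilon'$, $\mathrm{Im}\,p_-$ is odd, while $K$ and $p_+$ are even. Hence $\mathbf J-\mathbf aK=-2K\,\nabla_{\mathbf q}c\;\mathrm{Im}\,p_+$, which is Eq. (14).

[21] For white noise the current vertex has no ladder correction. Thus $\mathbf t_{ab}=\mathbf t^0_{ab}/\Lambda_a\Lambda_b$, where $\mathbf t^0_{ab}=\langle G_0(z_a)\mathbf vG_0(z_b)G_{\mathbf q}\rangle$ and $G_{\mathbf q}=\varrho^\dagger G_0(z')\varrho$. Below, $\nabla=\nabla_{\mathbf q}$, $g_\pm=\langle G_0(z_\pm)\rangle$ and $g'=\langle G_0(z')\rangle$.

(i) *Equal indices.* From $\nabla(\varrho G_0\varrho^\dagger)=-\varrho\,G_0\mathbf vG_0\,\varrho^\dagger$ we get $\mathbf t^0_{\pm\pm}=-\nabla P_\pm$. Therefore $\mathbf t_{\pm\pm}=-\nabla\Pi_\pm$.

(ii) *Current–density bubbles.* The identity $G_{\mathbf q}^{-1}=z'-H_0-\mathbf q\cdot\mathbf v-q^2/2m$ gives

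$$\mathbf q\cdot\langle\mathbf vG_0(z_\pm)G_{\mathbf q}\rangle=\mathbf q\cdot\langle G_0(z_\pm)\mathbf vG_{\mathbf q}\rangle=b_\pm\equiv\Big(z'-z_\pm-\frac{q^2}{2m}\Big)P_\pm+g'-g_\pm .$$

The relation $[H_0,\mathbf v]=-i\omega_c\mathsf I\mathbf v$ and (i) give $\langle[\mathbf v,G_0(z_\pm)]G_{\mathbf q}\rangle=-i\omega_c\mathsf I\nabla P_\pm$. The corresponding anticommutator has no transverse part, by time reversal combined with $x\to-x$ for $\mathbf q\parallel\hat x$. Hence

$$\langle\mathbf vG_0(z_+)G_{\mathbf q}\rangle=\frac{\mathbf q\,b_+}{q^2}-\frac i2\omega_c\mathsf I\nabla P_+,\qquad \langle G_0(z_-)\mathbf vG_{\mathbf q}\rangle=\frac{\mathbf q\,b_-}{q^2}+\frac i2\omega_c\mathsf I\nabla P_- .$$

(iii) *Unequal indices.* Placing $[H_0,\mathbf v]$ between $G_0(z_-)$ and $G_0(z_+)$ shows that $(z_--z_++i\omega_c\mathsf I)\,\mathbf t^0_{-+}$ is the difference of these two bubbles. Since $z_--z_+=-i\gamma$,

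$$(\gamma-\omega_c\mathsf I)\,\mathbf t^0_{-+}=\frac{i\mathbf q}{q^2}(b_+-b_-)+\frac{\omega_c}{2}\mathsf I\,\nabla(P_++P_-).$$

(iv) *Ladders.* Use $\Sigma=U_0g$ and $1/\Lambda_\pm=1+U_0\Pi_\pm$. Then $(b_+-b_-)/\Lambda_+\Lambda_-$ equals the last square bracket in Eq. (15) plus $g_--g_+$, which is purely imaginary. Also,

$$\frac{\nabla(P_++P_-)}{\Lambda_+\Lambda_-}=\nabla(\Pi_++\Pi_-)+(\Pi_+-\Pi_-)\nabla\ln\frac{\Lambda_+}{\Lambda_-}.$$

Substitution in [19] gives Eq. (15).

[22] For $N\gg1$, $F_N\to J_0(qR_c)$, where $R_c$ is the cyclotron radius. At $\varepsilon=\varepsilon'=\mu$ and $qR_c\gg1$, Eqs. (13) and (14) reproduce Eqs. (36) and (43) of Ref. [6], including prefactors, once the spin factor 2 is restored. The first term of Eq. (15) adds $2R_c(\mu/\omega_c)(J_1/J_0)\,\hat{\mathbf q}\times\hat z$ to $\mathbf J/K$. This has the magnitude of Eq. (38) of Ref. [6]. Its sign relative to Eq. (1) agrees with Eq. (25) of Ref. [7] and is opposite to the one printed in Ref. [6]. The difference does not affect contributions to the drag that are quadratic in this term.
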